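\documentclass{article}
\usepackage[margin=2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{df*}{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\gm}{\mathbb{G}_m}
\newcommand{\QZ}{\Q/\Z}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\BA}{\mathbf{A}_K}
\newcommand{\hnr}{H^3_{\mathrm{nr}}}
\newcommand{\Gsc}{G^{\mathrm{sc}}}
\newcommand{\qf}[1]{\langle #1\rangle}
\newcommand{\pf}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\dan}{\dim_{\mathrm{an}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Br}{Br}
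\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\lt}{lt}
\DeclareMathOperator{\inv}{inv}

\begin{document}
\title{\textbf{Failure of reciprocity obstructions for homogeneous spaces over $p$-adic function fields}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the theorems of Sansuc and Borovoi on the Brauer--Manin obstruction do not carry over to $p$-adic function fields. For $p$ odd, we construct homogeneous spaces of split groups, with connected semi-simple stabilizers, whose failure of the Hasse principle or of weak approximation escapes every reciprocity law in degree three. For every $p$, we answer Wittenberg's question on the reciprocity obstruction in the negative for torsors under semi-simple groups. For connected solvable stabilizers, we show that allowing classes ramified at infinity reduces both problems to simply connected groups.
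\end{abstract}

\section*{Introduction}
This article continues the study of cohomological obstructions over $p$-adic function fields carried out in \cite{HS16,HSS15,Tia21,Lin24}. Let $X$ be a smooth projective geometrically integral curve over a $p$-adic field $k$, with function field $K$. Over a number field, the Brauer--Manin obstruction is the only obstruction to the Hasse principle and to weak approximation for torsors under connected linear groups (Sansuc \cite{San81}), and more generally for their homogeneous spaces with connected stabilizers (Borovoi \cite{Bor96}). Over $K$ the Brauer group is replaced by unramified cohomology of degree three with coefficients in $\QZ(2)$, and one would like to have the same two theorems.

Several cases are known. Harari, Scheiderer and Szamuely treated tori and their torsors \cite{HS16,HSS15}; see also \cite{Tia24}. Tian \cite{Tia21} proved the statement on weak approximation for a class of reductive groups containing the quasi-split ones, with homogeneous spaces under such groups as a further aim. Linh \cite{Lin24} treated homogeneous spaces of $\SL_n$ whose stabilizers are extensions of a group of multiplicative type by a unipotent group.

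The obstruction can be sharpened in two ways. Wittenberg \cite[\S4]{Wit22}, following \cite{CTPS16}, uses the set $\Omega$ of all discrete valuations of $K$ and one reciprocity law for each closed point of each model of $X$. Tian \cite{Tia26} uses adelic points of an open variety $Y$ and the group $\hnr(Y)$ of all classes unramified on $Y$, whether or not they ramify at infinity. The next definition covers both refinements, and their versions over finite extensions of $K$.

\begin{df*}
A family $(y_v)\in\prod_{v\in\Omega}Y(K_v)$ is \emph{cohomologically global} if its components at the closed points of $X$ form an adelic point and the following holds. For every finite extension $L|K$ and every $b\in\hnr(Y_L)$, there is a class $\beta\in H^3(L,\QZ(2))$ such that $b(y_v)=\beta$ over $L_w$, for all $v\in\Omega$ and all places $w$ of $L$ above $v$.
\end{df*}

A reciprocity law is a relation among the localizations of a global class, so such a family satisfies all of them. Our main result says that none of these obstructions yields an analogue of Borovoi's theorem, already over $\Q_p(t)$.

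\begin{thm*}[see Theorem \ref{thm:main}]
Suppose that $p$ is odd and $X(k)\neq\varnothing$. There are homogeneous spaces $Y_0$ and $Y_1$ under split semi-simple simply connected $K$-groups, with connected semi-simple geometric stabilizers, such that:
\begin{enumerate}
\item[\upshape(1)] $Y_0(K)\ne\varnothing$, and some cohomologically global family on $Y_0$ cannot be approximated by rational points at two closed points of $X$;
\item[\upshape(2)] $Y_1$ carries a cohomologically global family, but no smooth compactification of $Y_1$ has a rational point.
\end{enumerate}
\end{thm*}

These varieties parametrize quadratic forms whose Witt classes lie within bounded distance of finitely many given ones. Along a segment of valuations joining two closed points of $X$, such a form is either hyperbolic or Witt equivalent to a fixed anisotropic $3$-fold Pfister form. It cannot pass from one state to the other. The two states differ by their Arason invariant, but this is not an invariant of $\SO_7$-torsors, and no class in $\hnr(Y_i)$ separates them.

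Wittenberg asked whether his obstruction is the only obstruction to the existence of rational points on smooth proper rationally connected $K$-varieties \cite[Question 4.1]{Wit22}. The first open case he lists is that of compactified torsors under connected linear groups, which is the analogue of Sansuc's theorem. The answer in this case is negative as well.

\begin{thm*}[see Theorem \ref{thm:torsor}]
Let $p$ be any prime and suppose that $X(k)\ne\varnothing$. There is a torsor $Y$ under a connected semi-simple $K$-group of type $A_1^4$ which has a $K_v$-point for every $v\in\Omega$, and such that $\hnr(Y^c)$ consists of constant classes and $Y^c(K)=\varnothing$. Here $Y^c$ is any smooth compactification of $Y$.
\end{thm*}

Unlike the first failure, the second can be repaired by using classes ramified at infinity. Let $G$ be a connected linear group, and let $\Gsc$ be the simply connected cover of the derived subgroup of its reductive quotient. We consider two conditions relative to the closed points of $X$.
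\begin{itemize}
\item[(H)] Every $\Gsc$-torsor with a $K_v$-point for each $v\in X^{(1)}$ is trivial.
\item[(W)] The group $\Gsc(K)$ is dense in $\prod_{v\in X^{(1)}}\Gsc(K_v)$.
\end{itemize}

\begin{thm*}[see Theorem \ref{thm:solvable}]
Let $Y$ be a homogeneous space under $G$ whose geometric stabilizers are contained in Borel subgroups; for example, they may be trivial, or connected and solvable. Let $(y_v)$ be an adelic point orthogonal to $\hnr(Y)$. If \textup{(H)} holds, then $Y(K)\neq\varnothing$. If \textup{(W)} holds too, then $(y_v)$ lies in the closure of $Y(K)$ for the product topology.
\end{thm*}

Both conditions hold when $X$ has good reduction and $G$ is split without factor of type $E_8$; further cases are listed in Remark \ref{rmk:known}. So in this setting the obstruction of \cite{Tia26} is the only one for connected solvable stabilizers, and for $p$ odd it is not the only one for semi-simple stabilizers. We prove no new case of (H) or (W), and we leave the case $p=2$ of the first theorem open.

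The closest earlier negative results concern fields such as $\mathbb{C}((x))(y)$, where the Brauer--Manin obstruction is insufficient for toric stabilizers \cite{ILA21}; see also \cite{CTPS16,GL26}. Our use of a segment of valuations is inspired by the counterexamples to the Hasse principle in \cite{CTPS16,CHHKPS20,CHHKPS22}, which follow local data along the reduction graph of a model. The computations of unramified cohomology use the method of \cite{CTO89} and a theorem of Kahn, Rost and Sujatha \cite{KRS98}. The third theorem combines a construction of Borovoi \cite{Bor96} with the Poitou--Tate sequence of \cite{HSS15}.

\section*{Notation and conventions}

\textbf{Function fields}. We fix a uniformizer $\pi$ of $k$ and write $\CO_k$ and $\F$ for its ring of integers and residue field. Let $k'=k(\sqrt\eps)$ be the unramified quadratic extension, with $\eps\in\CO_k^\times$. Note that $-1$ is a norm from $k'$. The set $X^{(1)}$ of closed points of $X$ is viewed inside $\Omega$. Each $v\in\Omega$ is trivial on $\CO_k^\times$, since this group has a subgroup of finite index which is $\ell$-divisible for $\ell\ne p$. Writing $\pi=(1+\pi)-1$, we see that either $v(\pi)>0$ or $v\in X^{(1)}$.

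\textbf{Unramified cohomology}. For a field $F$ of characteristic zero we put $H^3(F)=H^3(F,\QZ(2))$. For a smooth integral $F$-variety $V$, let $\hnr(V)\subset H^3(F(V))$ be the group of classes whose residue in $\Br F(x)$ vanishes at each point $x\in V$ of codimension one. A class is \emph{constant} if it comes from $H^3(F)$. We refer to \cite[\S\S3--4]{CT95} for the following facts. The group $\hnr(V)$ is contravariant for all morphisms and compatible with field extensions, so its elements can be evaluated at points. We have $\hnr(V\times\A^1)=\hnr(V)$. For a smooth compactification $V^c$, the subgroup $\hnr(V^c)$ is a stable birational invariant. Finally, a class on $\gm^n$ with coordinates $a_1,\dots,a_n$ can be written uniquely as
\begin{equation}\label{eq:torus}
\sum_{I\subset\{1,\dots,n\},\ |I|\le 3}(a_I)\cup c_I,\qquad c_I\in H^{3-|I|}\big(F,\QZ(2-|I|)\big),
\end{equation}
where $(a_I)$ is the cup-product of the classes $(a_i)$ for $i\in I$.

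\textbf{Obstructions}. We write $Y(\BA)$ for the set of adelic points of a $K$-variety $Y$ with respect to $X^{(1)}$. For $Y$ smooth and integral, the isomorphisms $\inv_v:H^3(K_v)\to\QZ$ give a pairing
\[
Y(\BA)\times\hnr(Y)\to\QZ,\qquad ((y_v),b)\mapsto\textstyle\sum_{v\in X^{(1)}}\inv_v b(y_v),
\]
which vanishes on $Y(K)$ (see \cite[\S2]{Tia26}). Wittenberg's set consists of the families in $\prod_{v\in\Omega}Y^c(K_v)$ such that, for all $b\in\hnr(Y^c)$, the classes $b(y_v)$ satisfy Kato's reciprocity law \cite{Kat86} at every closed point of every normal proper model of $X$. Constant classes impose no condition in either case.

\textbf{Compactifications}. If $Y$ is a homogeneous space and $Y^c(K)\neq\varnothing$, then $Y$ has a point over $K((\tau))$. By a theorem of Florence \cite{Flo06}, it then has a point over $K$.

\textbf{Quadratic forms}. All forms are non-degenerate. We write $W(F)$ for the Witt ring and $\dan\varphi$ for the dimension of the anisotropic part of $\varphi$. We put $\pf{a}=\qf{1,-a}$ and $\pf{a,b,c}=\pf a\otimes\pf b\otimes\pf c$. The norm form $\mathfrak n=\pf\eps$ satisfies $\mathfrak n\simeq-\mathfrak n$. Springer's theorem says that, over a henselian valued field of residue characteristic different from $2$, the number $\dan\varphi$ is the sum of the corresponding numbers for the residue forms of $\varphi$.

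\section{Valuations and quadric fibrations}

\subsection{Leading terms along a segment}\label{ss:segment}
In this subsection we assume $X(k)\neq\varnothing$. A local parameter $z\in K$ at a rational point gives an embedding $K\subset k((z))$. The field $K$ is generated over $k(z)$ by a function regular at that point, whose expansion has positive radius of convergence. After dividing $z$ by a power of $\pi$, we may therefore assume that $K$ is contained in the fraction field of the Tate algebra $k\qf z$. By Weierstrass preparation, each $f\in K^\times$ can be written as
\begin{equation}\label{eq:weier}
f=f_0f_1,\qquad f_0\in k(z)^\times,\quad f_1\in 1+\pi\CO_k\qf z.
\end{equation}
Taylor expansion embeds $K$ in $k((z-a))$ for each $a\in\CO_k$.

Put $t=z/(z-1)$, so that $k(t)=k(z)$ and $z=t/(t-1)$. The values $a=0$ and $a=1$ give two closed points $v_+$ and $v_-$ of $X$, with $K_{v_+}=k((t))$ and $K_{v_-}=k((t^{-1}))$. (On a first reading one may take $K=k(t)$.)

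For $r\in\Q$, let $w_r$ be the valuation of $k(t)$ given by $w_r(\sum a_it^i)=\min_i(v_\pi(a_i)+ir)$, and let $K_r$ be the completion. Since $w_r(z)\ge0$, the algebra $k\qf z$ embeds in $K_r$, and hence so does $K$. Let $M=\pi^\Z t^\Z$. Write $r=a/b$ in lowest terms with $b>0$, put $s=t^b\pi^{-a}$, and complete $s$ to a basis $(s,\varpi)$ of $M$ with $w_r(\varpi)>0$. Then $\varpi$ is a uniformizer of $K_r$ and the residue field is $\F(s)$.

Composing $w_r$ with the places $s=0$ and $s=\infty$ of $\F(s)$ gives two valuations $\nu_r^+$ and $\nu_r^-$ of rank two on $K$. Composing $v_\pm$ with the valuation of $k$ gives two more, denoted $\nu_{\pm\infty}$. Let $\CN$ be the set of all these valuations. Each $\nu\in\CN$ has residue field $\F$ and maps $M$ isomorphically onto its value group. Let $\Lambda\subset k(t)^\times$ be the group generated by $M$ and the Teichm\"uller representatives of $\F^\times$. The \emph{leading term} of $f\in K^\times$ is the unique element $\lt_\nu(f)\in\Lambda$ such that $f/\lt_\nu(f)$ is a unit for $\nu$ with residue $1$.

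\begin{lem}\label{lem:propagation}
Let $g_1,\dots,g_n\in K^\times$ and let $\sigma$ be a function on $\CN$ such that $\sigma(\nu)$ depends only on $\lt_\nu(g_1),\dots,\lt_\nu(g_n)$. If $\sigma(\nu_r^+)=\sigma(\nu_r^-)$ for all $r\in\Q$, then $\sigma$ is constant.
\end{lem}
\begin{proof}
The factor $f_1$ in (\ref{eq:weier}) has leading term $1$ for all $\nu\in\CN$. So we may assume that the $g_j$ are polynomials in $t$. The leading term of $\sum a_it^i$ for $\nu_r^+$ (resp.\ $\nu_r^-$) is that of $a_it^i$, where $i$ is the smallest (resp.\ largest) index minimizing $v_\pi(a_i)+ir$. For $\nu_{+\infty}$ (resp.\ $\nu_{-\infty}$) one takes the smallest (resp.\ largest) $i$ with $a_i\neq0$.

Choose rational numbers $r_1<\dots<r_m$, with $m\ge1$, which include all $r$ for which the minimum is attained twice for some $g_j$. For $r_j<r<r_{j+1}$, the leading terms for $\nu_r^\pm$ agree with those for $\nu_{r_j}^+$ and for $\nu_{r_{j+1}}^-$. The same holds on the two unbounded intervals, with $\nu_{\pm\infty}$ as outer end points. The lemma follows.
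\end{proof}

We shall use the two functions
\[
d_+=1+\pi^2t^{-1}\qquad\text{and}\qquad d_-=1+\pi^2t.
\]

\begin{lem}\label{lem:cutoff}\hfill
\begin{enumerate}
\item[\upshape(1)] Let $\nu=\nu_r^\pm$. Then $\lt_\nu(d_+)$ is $1$ if $r<2$ and $\pi^2t^{-1}$ if $r>2$, while $\lt_\nu(d_-)$ is $1$ if $r>-2$ and $\pi^2t$ if $r<-2$.
\item[\upshape(2)] For each $v\in\Omega$, at least one of $d_+$ and $d_-$ is a norm from $K_v\otimes_kk'$.
\end{enumerate}
\end{lem}
\begin{proof}
Statement (1) is clear. For (2), note that $(d_+-1)(d_--1)=\pi^4$. If $v(\pi)>0$ or $v(t)\neq0$, then one of $d_\pm$ is congruent to $1$ at $v$. It is a norm by Hensel's lemma, because $\CO_{k'}$ is \'etale over $\CO_k$. Otherwise $v$ is a closed point at which both functions are regular. Then one of their values is a principal unit of the $p$-adic field $\kappa(v)$, hence a norm from $\kappa(v)\otimes_kk'$, and Hensel's lemma applies again.
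\end{proof}

\subsection{Unramified cohomology of quadric fibrations}
Let $F$ be a field of characteristic zero. We call a smooth geometrically integral $F$-variety $V$ \emph{acyclic} if every class in $\hnr(V)$ is constant and $\Br F\to\Br F(V)$ is injective.

\begin{lem}\label{lem:fibration}
Let $f:V'\to V$ be a smooth morphism of smooth geometrically integral $F$-varieties such that the fibre $V'_x$ is acyclic over $F(x)$ for each $x\in V$. Then $f^*:\hnr(V)\to\hnr(V')$ is surjective. If $V$ is acyclic, so is $V'$.
\end{lem}
\begin{proof}
Restricting $b\in\hnr(V')$ to the generic fibre shows that it comes from a class $b_0\in H^3(F(V))$. Let $x\in V$ have codimension one. The generic point of $V'_x$ has codimension one in $V'$ and ramification index one over $x$. So the residue of $b_0$ at $x$ dies in the Brauer group of the function field of $V'_x$, and therefore it is zero. The last assertion follows at once.
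\end{proof}

\begin{lem}\label{lem:quadrics}
Let $\rho$ be a quadratic form over $F$.
\begin{enumerate}
\item[\upshape(1)] If $\dim\rho=5$ or $\dim\rho\ge7$, the projective quadric $\rho=0$ is acyclic.
\item[\upshape(2)] If $\dim\rho\ge7$ and $c\in F^\times$, the affine quadric $\rho=c$ is acyclic.
\end{enumerate}
\end{lem}
\begin{proof}
The group $\Br F$ injects into the Brauer group of the function field of any form of dimension at least $5$. Kahn, Rost and Sujatha \cite[Theorem 5]{KRS98} proved that $H^3(F)\to\hnr(Q)$ is surjective for every smooth projective quadric $Q$ of positive dimension, unless $Q$ is defined by an anisotropic Albert form. Albert forms have dimension $6$, so (1) follows.

Let $b$ be a class on the affine quadric. Suppose first that $\rho$ is isotropic, and write the equation as $xy+\rho_0=c$. The open subset $x\ne0$ is the product of $\gm$ and an affine space, so $b=\beta+(x)\cup\alpha$ with $\beta\in H^3(F)$ and $\alpha\in\Br F$. The residue along $x=0$ vanishes, so $\alpha$ dies over the function field of the quadric $\rho_0=c$. Hence $\alpha=0$.

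In general, let $Q$ be the quadric $\rho=0$ at infinity. By the previous case $b$ becomes constant after extending scalars to $F(Q)$. So its residue along $Q$, which lies in $\Br F(Q)$, dies in $\Br F(Q\times Q)$. As $F(Q\times Q)$ is purely transcendental over either copy of $F(Q)$, this residue is zero. Thus $b$ is unramified on the projective closure, and we conclude by (1).
\end{proof}

\section{Homogeneous spaces with semi-simple stabilizers}
In this section $p$ is odd and $X(k)\ne\varnothing$. We keep the notation of \S\ref{ss:segment}.

Let $R=W(k)\oplus\qf tW(k)\subset W(k(t))$. Each element of $R$ is represented by a form
\[
\rho_1\perp\pi\rho_2\perp t\rho_3\perp\pi t\rho_4,
\]
where the $\rho_i$ are lifts to $\CO_k$ of anisotropic forms over $\F$. For $\nu\in\CN$ with henselization $K_\nu^h$, Springer's theorem shows that this form stays anisotropic over $K_\nu^h$, and that $R\to W(K_\nu^h)$ is an isomorphism. An anisotropic form over $\F$ has dimension at most $2$, and the only one of dimension $2$ is the reduction of $\mathfrak n$. Hence
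\[
\theta=\pf{\eps,\pi,t}\simeq\mathfrak n\otimes\qf{1,\pi,t,\pi t}
\]
is the only element of $R$ with $\dan=8$, and every other even-dimensional element has $\dan\le6$.

Let $J\subset R$ be the subgroup of classes of even dimension and trivial discriminant. It has index $16$ in $R$, hence order $16$. Put
\[
\Psi_0=J\setminus\{0,\theta\}.
\]
As $2\theta=0$, this set is stable under $\psi\mapsto\theta\pm\psi$. We represent each of its $14$ elements by a form of dimension $8$. We also put $\Psi_1=\Psi_0\cup\{\psi_*\}$, where
\[
\psi_*=\mathfrak n\otimes\big(\pf{td_-}\perp-\pi\pf{d_+}\big).
\]

Let $S$ be the $K$-variety of symmetric $7\times7$ matrices of determinant $1$, whose points we view as quadratic forms. Let $h$ be the hyperbolic form of dimension $22$. For $i=0,1$ we define
\[
Y_i=\big\{(q,(\iota_\psi)_{\psi\in\Psi_i})\ :\ q\in S,\ \ \iota_\psi\text{ an isometric embedding of }\qf1\perp q\perp\psi\text{ into }h\big\}.
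\]
The split group $G_i=\SL_7\times\Spin(h)^{\Psi_i}$ acts on $Y_i$, the first factor by change of basis for $q$ and the others by composition. A form of dimension $16$ embeds into $h$ if and only if it is Witt equivalent to a form of dimension $6$. So for any field $F\supset K$,
\begin{equation}\label{eq:lift}
q\in S(F)\text{ lifts to }Y_i(F)\iff\dan(\qf1\perp q\perp\psi)\le6\ \text{ over $F$ for all }\psi\in\Psi_i.
\end{equation}

\begin{thm}\label{thm:main}
For $i=0,1$, the variety $Y_i$ is a homogeneous space under $G_i$ with connected semi-simple geometric stabilizers. Moreover:
\begin{enumerate}
\item[\upshape(1)] $Y_0(K)\neq\varnothing$, and there is a cohomologically global family $(y_v)$ on $Y_0$ such that $(y_{v_+},y_{v_-})$ is not in the closure of $Y_0(K)$ in $Y_0(K_{v_+})\times Y_0(K_{v_-})$.
\item[\upshape(2)] There is a cohomologically global family on $Y_1$, but $Y_1^c(K)=\varnothing$ for every smooth compactification $Y_1^c$.
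\end{enumerate}
\end{thm}

The proof has three steps. The first is to determine the stabilizers.

\begin{lem}\label{lem:stabilizer}
The variety $Y_i$ is homogeneous under $G_i$. Its geometric stabilizers are connected and semi-simple, of type $B_3\times A_3^{14+i}$.
\end{lem}
\begin{proof}
We work over an algebraic closure. The group $\SL_7$ is transitive on $S$. By Witt's theorem, $\SO(h)$ is transitive on the embeddings of a given form of dimension $16<22$. The stabilizer of $(q,(\iota_\psi))$ in $\SL_7\times\SO(h)^{\Psi_i}$ is isomorphic to $\SO(q)\times\prod_\psi\SO(\rho_\psi)$, where $\rho_\psi$ is the $6$-dimensional orthogonal complement of the image of $\iota_\psi$. The stabilizer in $G_i$ is a central extension of this group by $\mu_2^{\Psi_i}$. It is connected, because the factor $\mu_2$ indexed by $\psi$ lies in the connected subgroup $\Spin(\rho_\psi)$.
\end{proof}

Fix $q_0,q_1\in S(K)$ such that $\qf1\perp q_0$ is hyperbolic and $\qf1\perp q_1\simeq\theta$. The second step is to show that cohomology does not separate the fibres above these two points.

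\begin{prop}\label{prop:blind}
Let $L|K$ be any field extension and let $b\in\hnr(Y_{i,L})$. There is a class $\beta\in H^3(L)$ such that $b(y)=\beta_F$ for every field $F\supset L$ and every $y\in Y_i(F)$ lying above $q_0$ or above $q_1$.
\end{prop}
\begin{proof}
The equivariant morphism $Y_i\to S$ is smooth. Each fibre is a product of varieties of embeddings into $h$ of forms $\qf{c_1,\dots,c_{16}}$. Choosing the images of the basis vectors one at a time presents the fibre as a tower of smooth morphisms whose fibres are affine quadrics $\rho=c_j$, with $\dim\rho=23-j\ge7$. By Lemmas \ref{lem:fibration} and \ref{lem:quadrics}, the fibres of $Y_{i,L}\to S_L$ are acyclic and $b$ comes from a class $b_0\in\hnr(S_L)$. It remains to prove $b_0(q_0)=b_0(q_1)$.

The group $\SL_7(F)$ is generated by elementary matrices, and all classes on $\A^1_F$ are constant. So $b_0$ is constant on the orbits of $\SL_7(F)$ in $S(F)$. These orbits are the isometry classes, since an isometry between points of $S(F)$ has determinant $\pm1$ and $7$ is odd. For any form $q$ of dimension $7$ over $F$, the form $\det(q)\,q$ is isometric to a point of $S(F)$. Hence
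\[
e(q)=b_0\big(\det(q)\,q\big)-b_0\big(\qf{1,\dots,1}\big)\in H^3(F)
\]
defines a cohomological invariant of $7$-dimensional forms over the extensions $F$ of $L$.

The restriction of $e$ to diagonal forms $\qf{a_1,\dots,a_7}$ is given by a class on $\gm^7$. Write it as in (\ref{eq:torus}); then $c_\varnothing=0$. Invariance under $a_j\mapsto a_jx^2$, with $x$ an indeterminate, gives $2c_I=0$ for $j\in I$. Thus $2e=0$. By the Merkurjev--Suslin theorem, the $2$-torsion subgroup of $H^3(F)$ is $H^3(F,\Z/2)$. By a theorem of Serre \cite[Part I, Theorem 17.3]{GMS03}, the invariants of quadratic forms with coefficients in $\Z/2$ are the linear combinations of the Stiefel--Whitney classes over $H^*(L,\Z/2)$. So $e$ is such a combination of the classes of degree $1$, $2$ and $3$.

In the Grothendieck--Witt ring we have
\[
q_1-q_0=(\qf1-\qf\eps)(\qf1-\qf\pi)(\qf1-\qf t).
\]
The Stiefel--Whitney classes of such a product vanish in degrees $1$, $2$ and $3$ by \cite[Lemma 3.2]{Mil70}. Therefore $e(q_0)=e(q_1)$.
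\end{proof}

The third step is a rigidity property of rational points. For a form $\varphi$ over $K$ and $\nu\in\CN$, let $\varphi_\nu\in R$ be the class of $\varphi$ in $W(K_\nu^h)\simeq R$. If $\varphi=\qf{g_1,\dots,g_n}$, then $\varphi_\nu=\qf{\lt_\nu(g_1),\dots,\lt_\nu(g_n)}$. Note that
\begin{equation}\label{eq:eight}
\varphi_\nu=\theta\ \Longrightarrow\ \dan\varphi\ge8.
\end{equation}

\begin{prop}\label{prop:rigid}
Let $\varphi$ be a form over $K$ of even dimension and trivial discriminant, such that $\dan(\varphi\perp\psi)\le6$ for all $\psi\in\Psi_0$. Then either $\varphi_\nu=0$ for all $\nu\in\CN$, or $\varphi_\nu=\theta$ for all $\nu\in\CN$.
\end{prop}
\begin{proof}
Each $\varphi_\nu$ lies in $J$. If it lay in $\Psi_0$, then $\psi=\theta-\varphi_\nu$ would lie in $\Psi_0$ and satisfy $(\varphi\perp\psi)_\nu=\theta$. This is excluded by (\ref{eq:eight}). So $\varphi_\nu\in\{0,\theta\}$.

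By Lemma \ref{lem:propagation}, it suffices to show that the values at $\nu_r^+$ and $\nu_r^-$ agree for each $r\in\Q$. Suppose they do not. Let $(s,\varpi)$ be the basis of $M$ attached to $r$. Replacing $s$ by $s^{-1}$ if necessary, we may assume that the value is $\theta$ at the place $s=0$ and $0$ at the place $s=\infty$. Put $\gamma=\mathfrak n\otimes\qf{1,s}$. Its class belongs to $\Psi_0$. Its reduction $\bar\gamma$ has dimension $4$ and is anisotropic over both $\F((s))$ and $\F((s^{-1}))$. Since $1,s,\varpi,s\varpi$ represent $M/M^2$, we have $\theta\simeq\gamma\perp\varpi\gamma$.

Let $\bar\varphi_1$ and $\bar\varphi_2$ be the first and second residue forms of $\varphi$ over $K_r$ with respect to $\varpi$. They are forms over $\F(s)$. By assumption both are Witt equivalent to $\bar\gamma$ over $\F((s))$, and both are hyperbolic over $\F((s^{-1}))$. The first place gives $\dan\bar\varphi_2\ge4$, and the second gives $\dan(\bar\varphi_1\perp\bar\gamma)\ge4$. These are the two residue forms of $\varphi\perp\gamma$. By Springer's theorem $\dan(\varphi\perp\gamma)\ge8$, a contradiction.
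\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The first assertion is Lemma \ref{lem:stabilizer}.

(1) For $\psi\in\Psi_0$, both $\psi$ and $\theta+\psi$ have $\dan\le6$. By (\ref{eq:lift}), $q_0$ and $q_1$ lift to points $y_0$ and $y_1$ of $Y_0(K)$. Put $y_{v_+}=y_1$, and $y_v=y_0$ for all other $v\in\Omega$. This family is cohomologically global by Proposition \ref{prop:blind}.

The isometry class of $q$ is locally constant on $Y_0(K_{v_\pm})$, and the class of a $K$-form $\varphi$ in $W(K_{v_\pm})\simeq R$ is $\varphi_{\nu_{\pm\infty}}$. So a rational point close to $(y_{v_+},y_{v_-})$ would give a form $\varphi=\qf1\perp q$ with $\varphi_{\nu_{+\infty}}=\theta$ and $\varphi_{\nu_{-\infty}}=0$. This contradicts Proposition \ref{prop:rigid}.

(2) Let $v\in\Omega$ and apply Lemma \ref{lem:cutoff}(2). If $d_+$ is a norm at $v$, then $\psi_*$ is Witt equivalent over $K_v$ to $\mathfrak n\otimes\pf{td_-}$. This form has dimension $4$, so $q_0$ lifts to $Y_1(K_v)$. If $d_-$ is a norm at $v$, then the relation $2\mathfrak n=0$ shows that $\theta\perp\psi_*$ is Witt equivalent over $K_v$ to $\mathfrak n\otimes\qf{\pi t,\pi d_+}$. So $q_1$ lifts to $Y_1(K_v)$.

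For almost all $v\in X^{(1)}$, the forms $q_0$, $q_1$ and $\psi\in\Psi_1$ are unimodular at $v$. For such $v$, condition (\ref{eq:lift}) passes to the residue field, and Hensel's lemma provides an integral lift. We thus obtain a family $(y_v)_{v\in\Omega}$ lying above $\{q_0,q_1\}$ and adelic on $X^{(1)}$. It is cohomologically global by Proposition \ref{prop:blind}.

Now suppose that $q\in S(K)$ lifts to $Y_1(K)$, and put $\varphi=\qf1\perp q$. By Lemma \ref{lem:cutoff}(1), for $\nu=\nu_r^\pm$ we have $(\psi_*)_\nu=\theta$ if $r>2$ and $(\psi_*)_\nu=0$ if $r<-2$. In either case of Proposition \ref{prop:rigid}, there is therefore some $\nu$ with $(\varphi\perp\psi_*)_\nu=\theta$. This contradicts (\ref{eq:lift}) and (\ref{eq:eight}). Hence $Y_1(K)=\varnothing$, and $Y_1^c(K)=\varnothing$ by Florence's theorem.
\end{proof}

\section{Reciprocity obstruction for torsors}
In this section $p$ is arbitrary and $X(k)\neq\varnothing$. With the notation of \S\ref{ss:segment}, consider the quaternion algebras
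\[
A_+=(\eps,\pi d_+),\qquad A_-=(\eps,\pi d_-),\qquad B_1=(\eps,t),\qquad B_2=(\eps,\pi t)
\]
over $K$. Let $\widetilde Y$ be the variety defined by
\begin{equation}\label{eq:torsor}
\Nrd_{A_+}(x_+)=\pi\Nrd_{A_-}(x_-)=\Nrd_{B_1}(x_1)\Nrd_{B_2}(x_2)\neq0.
\end{equation}
Put $u_j=\Nrd_{B_j}(x_j)$ for $j=1,2$, and $u=u_1u_2$.

The same equations without the factor $\pi$ define a group $\widetilde G$, under which $\widetilde Y$ is a torsor. It is an extension of $\gm^2$ by the product of the four groups $\SL_1$, so it is connected and reductive. Its radical is the split torus $\gm^2$ of scalars $(\lambda\mu,\lambda\mu,\lambda,\mu)$. Thus $Y=\widetilde Y/\gm^2$ is a torsor under the connected semi-simple group $\widetilde G/\gm^2$, which has type $A_1^4$.

\begin{thm}\label{thm:torsor}
Let $Y^c$ be a smooth compactification of $Y$.
\begin{enumerate}
\item[\upshape(1)] We have $Y(K_v)\neq\varnothing$ for all $v\in\Omega$.
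\item[\upshape(2)] We have $Y^c(K)=\varnothing$.
\item[\upshape(3)] Every class in $\hnr(Y^c)$ is constant.
\end{enumerate}
In particular, Wittenberg's set for $Y^c$ is non-empty, and \cite[Question 4.1]{Wit22} has a negative answer for $Y^c$.
\end{thm}
\begin{proof}
The $\gm^2$-torsor $\widetilde Y\to Y$ is Zariski locally trivial, so we may work with $\widetilde Y$. Let $N$ denote the norm of $k'|k$ and of its base changes. The reduced norms of $(\eps,f)$ are the elements $N(x)-fN(y)$. They include $f$ and $f^{-1}$, since $-1$ is a norm.

(1) Apply Lemma \ref{lem:cutoff}(2). If $d_-$ is a norm at $v$, then $A_-\simeq(\eps,\pi)$ over $K_v$, and (\ref{eq:torsor}) has a solution with $u_1=u_2=1$. If $d_+$ is a norm at $v$, then $A_+\simeq(\eps,\pi)$ over $K_v$, and there is a solution with $u_1=t^{-1}$ and $u_2=\pi t$.

(2) By Florence's theorem it suffices to show $\widetilde Y(K)=\varnothing$. Suppose that (\ref{eq:torsor}) has a solution over $K$. For $\nu=\nu_r^\pm$, let $[f]\in M/M^2$ be the class of the valuation of $f\in K^\times$. The norm form of $\CO_{k'}|\CO_k$ is anisotropic over $\F$, so $[N(x)]=1$ for $x\ne0$. If $[f]\neq1$, it follows that a non-zero reduced norm of $(\eps,f)$ has class $1$ or $[f]$. Hence $[u_1]\in\{1,t\}$ and $[u_2]\in\{1,\pi t\}$. By Lemma \ref{lem:cutoff}(1) one of $[d_+]$ and $[d_-]$ is trivial, and either way $[u]\in\{1,\pi\}$. This leaves two possibilities:
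\[
\text{(a)}\quad([u_1],[u_2])=(1,1),\qquad\qquad\text{(b)}\quad([u_1],[u_2])=(t,\pi t).
\]
In case (a), both $u_1$ and $u_2$ have even order in $K_r$. In case (b) one of them has odd order, because $t$ and $\pi t$ generate $M$. So the same case occurs for $\nu_r^+$ and for $\nu_r^-$. By Lemma \ref{lem:propagation}, the case does not depend on $r$.

For $r>2$ we have $[\pi d_+]=\pi t$, hence $[u]\in\{1,\pi t\}$, which excludes (b). For $r<-2$ we have $[\pi d_-]=\pi t$, hence $[u]\in\{\pi,t\}$, which excludes (a). This is a contradiction.

(3) Through $(u_1,u_2)$, the variety $\widetilde Y$ is an open subset of a fibre product over $\gm^2$ of four smooth projective quadric bundles, defined by forms of dimension $5$. Let $b\in\hnr(\widetilde Y^c)$. By Lemmas \ref{lem:fibration} and \ref{lem:quadrics}(1), together with (\ref{eq:torus}), we can write
\[
b=\beta+(u_1)\cup\alpha_1+(u_2)\cup\alpha_2+(u_1)\cup(u_2)\cup\chi
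\]
with $\beta\in H^3(K)$, $\alpha_1,\alpha_2\in\Br K$ and $\chi\in H^1(K,\QZ)$.

For a set $\Sigma$ of quaternion algebras, let $K_\Sigma$ be the function field of the product of their conics. The field $K$ is algebraically closed in $K_\Sigma$, and the kernel of $\Br K\to\Br K_\Sigma$ is the subgroup $\langle\Sigma\rangle$ generated by $\Sigma$. If $\Sigma$ consists of all four algebras, then $\widetilde Y\to\gm^2$ has a section over $K_\Sigma$. The pull-back of $b$ along it is unramified on a compactification of $\gm^2$, hence constant. So $\chi$ dies over $K_\Sigma$, and $\chi=0$.

For any field $F\supset K$, a point of $\widetilde Y$ over $F((\tau))$ extends to a point of $\widetilde Y^c$ over $F[[\tau]]$. The value of $b$ at such a point therefore has trivial residue. There are such points with $(u_1,u_2)$ equal to $(\tau,1)$, $(1,\tau)$ and $(\tau,\tau^{-1})$, for $F=K_\Sigma$ with $\Sigma$ equal to $\{A_+,A_-,B_1\}$, $\{A_+,A_-,B_2\}$ and $\{B_1,B_2\}$ respectively. In the last case, note that $(\eps,\pi)=B_1+B_2$ splits over $F$, so $\pi^{-1}$ is a reduced norm of $A_-$. We deduce
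\[
\alpha_1\in\langle A_+,A_-,B_1\rangle,\qquad\alpha_2\in\langle A_+,A_-,B_2\rangle,\qquad\alpha_1-\alpha_2\in\langle B_1,B_2\rangle.
\]

The zeros of $d_+$ and $d_-$ are $z=\pi^2/(1+\pi^2)$ and $z=1/(1+\pi^2)$. Both lie in $\CO_k$, so they define rational points of $X$ at which $d_+$ and $d_-$, respectively, are local parameters. Of the four algebras, exactly $A_+$ is ramified at the first point and exactly $A_-$ at the second. Hence $\langle A_+,A_-\rangle\cap\langle B_1,B_2\rangle=0$. It follows that $\alpha_j=\alpha+m_jB_j$ for $j=1,2$, with $m_j\in\Z$ and a common $\alpha\in\langle A_+,A_-\rangle$. Thus
\[
b=\beta+(u)\cup\alpha+m_1(u_1)\cup B_1+m_2(u_2)\cup B_2.
\]
On $\widetilde Y$ we have $(u_j)\cup B_j=0$, $(u)\cup A_+=0$ and $(u)\cup A_-=(\pi)\cup A_-$. So $b$ is constant.
\end{proof}

\begin{rmk}\label{rmk:formal}
For $K=k(t)$, the absence of rational points is explained by the class $b=(u)\cup B_1\in\hnr(\widetilde Y)$, which ramifies at infinity. Put $D=(\eps,\pi)=B_1+B_2$. At any $K_v$-point we have $b=(u_2)\cup D$, and $(u)\cup D=0$ by Lemma \ref{lem:cutoff}(2). At a closed point $v\neq v_\pm$, one of $B_1,B_2,D$ splits, because $\Br\kappa(v)$ has a single element of order $2$. In each case $b=0$. At $v_\pm$ we have $A_\pm=B_2$, so $b=(u)\cup A_\pm$. This is zero at $v_+$, and equals $(\eps)\cup(\pi)\cup(t)\neq0$ at $v_-$. The sum of the local invariants of $b$ is therefore always $1/2$. Together with Theorem \ref{thm:torsor}, this shows that Harari's formal lemma \cite{Har94} does not extend to degree three over $K$.
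\end{rmk}

\section{Obstructions for solvable stabilizers}
In this section $p$ and $X$ are arbitrary, and $v$ runs through $X^{(1)}$. We use two results on a $K$-torus $T$, with dual torus $T'$.
\begin{itemize}
\item[(T1)] A $T$-torsor $Z$ which has an adelic point orthogonal to $\hnr(Z^c)$ has a rational point. This is \cite[Theorem 5.1]{HS16} combined with \cite{Tia24}; see also \cite[\S4]{Wit22}.
\item[(T2)] The pairing $T\otimes^{\mathbf L}T'\to\Z(2)[2]$ induces an exact sequence
\[
T(K)_\wedge\to T(\BA)_\wedge\to\operatorname{Hom}\big(H^2(K,T'),\QZ\big)\to H^1(K,T),
\]
where $A_\wedge=\varprojlim A/nA$. This is part of the Poitou--Tate sequence for tori of \cite{HSS15}.
\end{itemize}

\begin{thm}\label{thm:solvable}
Let $Y$ be a homogeneous space under a connected linear $K$-group $G$, such that each geometric stabilizer is contained in a Borel subgroup. Let $(y_v)\in Y(\BA)$ be orthogonal to $\hnr(Y)$.
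\begin{enumerate}
\item[\upshape(1)] If \textup{(H)} holds, there is a point $y\in Y(K)$ such that $y_v\in G(K_v)\,y$ for all $v$.
\item[\upshape(2)] If \textup{(H)} and \textup{(W)} hold, then $(y_v)$ lies in the closure of $Y(K)$ in $\prod_vY(K_v)$.
\end{enumerate}
\end{thm}
\begin{proof}
\textbf{Step 1: changing the group.} Let $U$ be the unipotent radical of $G$. Choose a Levi subgroup and a quasi-trivial torus $P_0$ mapping onto its radical. The homomorphism $U\rtimes(\Gsc\times P_0)\to G$ is surjective with central kernel, so the inverse image of a Borel subgroup is a Borel subgroup. We may thus assume $G=U\rtimes(\Gsc\times P_0)$. Then $H^1(F,G)=H^1(F,\Gsc)$ for all fields $F\supset K$, and the variety $G$ is the product of $\Gsc$ and a rational variety. So (H) and (W) pass to $G$. It now suffices to find a $G$-torsor $E$ and an equivariant morphism $E\to Y$ such that each $y_v$ lifts to $E(K_v)$.

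\textbf{Step 2: a fibration over a torsor under a torus.} We follow \cite{Bor96}. A geometric stabilizer is an extension of a diagonalizable group by a unipotent group. Dividing the inertia of the gerbe $[Y/G]$ by its unipotent radical gives a gerbe banded by a $K$-group $C$ of multiplicative type. Embed $C$ into a quasi-trivial torus $P$ and put $T=P/C$. The induced gerbe banded by $P$ is neutral over each $K_v$. It is therefore neutral over $K$, by Shapiro's lemma and Lichtenbaum's theorem that a Brauer class over a $p$-adic function field is zero if it is zero in the completions at all closed points \cite{Lic69}.

A neutralization gives a $G$-equivariant $P$-torsor $Y'\to Y$, such that each geometric stabilizer acts on the corresponding fibre through $C\subset P$. Thus $Y'$ is homogeneous under $G\times P$, the quotient $Z=Y'/G$ is a $T$-torsor, and the fibres of $Y'\to Z$ are homogeneous under $G$ with unipotent stabilizers. Since $Y'\to Y$ is Zariski locally trivial, also on a model, $(y_v)$ lifts to an adelic point $(y_v')$ of $Y'$. Let $(z_v)\in Z(\BA)$ be its image.

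Call $b\in\hnr(Z)$ \emph{invariant} if $b(gz)=b(z)$ for all fields $F\supset K$, all $g\in P(F)$ and all $z\in Z(F)$. The pull-backs of such a class along local sections of $Y'\to Y$ agree at the generic point of $Y$. They glue to a class in $\hnr(Y)$, whose value at $y_v$ is $b(z_v)$. Hence $(z_v)$ is orthogonal to all invariant classes.

\textbf{Step 3: finding a fibre.} A class in $\hnr(Z^c)$ is invariant. Indeed, its pull-back along an orbit map $P_F\to Z_F$ is unramified on a compactification of the rational variety $P_F$, hence constant. By (T1) we may therefore identify $Z$ with $T$.

Each $a\in H^2(K,T')$ defines a class in $H^4(T,\Z(2))$, and so a class in $\hnr(T)$, whose value at a point $z$ is $z\cup a$. This class is invariant if $a$ maps to zero in $H^2(K,P')$. So the character $a\mapsto\sum_v\inv_v(z_v\cup a)$ of $H^2(K,T')$ is the pull-back of a character of $H^2(K,P')$. As $H^1(K,P)=0$, statement (T2) for $P$ shows that the latter comes from an element $g\in P(\BA)_\wedge$. By (T2) for $T$, the element $g^{-1}(z_v)\in T(\BA)_\wedge$ comes from $T(K)_\wedge$.

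Choose $n\ge1$ such that the $n$-th power map of $T$ factors through $P\to T$. Reducing modulo $n$-th powers, we find $z\in T(K)$ with $z_v\in P(K_v)\,z$ for all $v$. After translating each $y_v'$ by an element of $P(K_v)$, we may assume that all the $y_v'$ lie in the fibre $Y'_z$.

Finally, $Y'_z$ has unipotent geometric stabilizers, and a gerbe with unipotent band is neutral in characteristic zero \cite[\S4]{Bor93}. So there are a $G$-torsor $E$ and an equivariant morphism $E\to Y'_z$. Its fibres are torsors under unipotent groups, hence each $y_v'$ lifts to $E(K_v)$.
\end{proof}

\begin{rmk}\label{rmk:known}
Suppose that $X$ has good reduction, so that $H^3(K)\to\prod_vH^3(K_v)$ is injective (see \cite{Kat86} and \cite[\S6]{HS16}). Then (H) holds whenever $\Gsc$ is a product of absolutely almost simple groups whose Rost invariant has trivial kernel over $K$. This is the case for quasi-split groups not of type $E_8$ \cite[\S5]{CTPS12}, and for the classical groups treated in \cite{PS24}. For curves with bad reduction, (H) can fail \cite{CHHKPS22}. Condition (W) holds if $\Gsc$ is $K$-rational, and if it is quasi-split (see \cite[\S2]{Tia21}).
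\end{rmk}

Tian \cite{Tia26} studies the linear groups $H$ for which every adelic point orthogonal to $\hnr$ survives descent along every $H$-torsor, and shows that commutative groups have this property. Connected semi-simple groups need not have it.

\begin{cor}
Let $K=k(t)$ with $p$ odd. Write the variety $Y_0$ of Theorem \ref{thm:main} as $G_0/H$, with $H$ connected and semi-simple. There is an adelic point of $Y_0$ which is orthogonal to $\hnr(Y_0)$ and does not lift to any twist of the $H$-torsor $G_0\to Y_0$.
\end{cor}
\begin{proof}
Take the family of Theorem \ref{thm:main}(1). A twist of $G_0\to Y_0$ is a $G_0$-torsor mapping equivariantly to $Y_0$. The group $G_0$ satisfies (H) and (W) by Remark \ref{rmk:known}. So a family which lifts to a twist lies in the closure of $Y_0(K)$, and ours does not.
\end{proof}

\end{document}
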